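\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\DynD}{\dim_{\mathrm D}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
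\newcommand{\zero}{\mathbf 0}

\begin{document}
\title[Badly approximable points and digit insertion]{Badly approximable points on self-affine sponges and digit insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons, and Urba\'nski proved that in an irreducible Bara\'nski sponge with distinguishable coordinates, the badly approximable points have Hausdorff dimension at least the dynamical dimension of the sponge. We give a short elementary proof, which shows that these points in fact have full Hausdorff dimension in the sponge, as those authors asked. Any point of the sponge can be made badly approximable by inserting short words into its coding at long regular intervals, and deleting the words again is a H\"older map with exponent close to $1$. No dimension formula is needed.
\end{abstract}

\maketitle

Let $d\geq 1$. A point $\bx\in\R^d$ is \emph{badly approximable} if for some $c>0$,
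\[
\left\|\bx-\frac{\bz}{q}\right\|\geq\frac{c}{q^{1+1/d}}\qquad\text{for all }\bz\in\Z^d,\ q\in\N.
\]
These are the points at which Dirichlet's theorem is sharp up to a constant. They form a Lebesgue nullset $\BA_d$, whose Hausdorff dimension is $d$ by a theorem of Wolfgang Schmidt \cite{Schmidt}. The same abundance has been established inside many self-similar and self-conformal sets, see e.g.\ \cite{KW,KTV,Fishman,BFKRW,DFSUconformal}.

The first results in the non-conformal setting are due to Tushar Das, Lior Fishman, David Simmons, and Mariusz Urba\'nski \cite{DFSU}. For a class of self-affine sponges $\Lambda$, they bounded $\HD(\Lambda\cap\BA_d)$ from below by the dynamical dimension of $\Lambda$. Their proof reduces to a Bernoulli measure by results of \cite{DS}, extracts a nearly homogeneous subsystem from the typical words of that measure, computes the lower Assouad dimension of the subsystem, compares the answer with the Ledrappier--Young formula, and finishes with Schmidt's game. Roope Anttila, Jonathan Fraser, and Henna Koivusalo \cite{AFK} have recently treated non-linear carpets by a related strategy, building their subsystems as in \cite{FJS}. Both arguments approximate the dimension of an invariant measure. When $d\geq3$, the dimensions of such measures can stay bounded away from $\HD(\Lambda)$ \cite{DS}, and whether $\Lambda\cap\BA_d$ always has full dimension in $\Lambda$ was left as \cite[Question 5.1]{DFSU}.

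In this paper we compare $\Lambda\cap\BA_d$ with $\Lambda$ directly, without computing the dimension of either. We map a subset of the former \emph{onto} the latter by a map which is almost Lipschitz. This gives the theorem of \cite{DFSU} together with the full dimension statement. The only fact about dimension that the proof needs is its behavior under H\"older maps.

Several ingredients are borrowed. Inserting digits, and then estimating the H\"older exponent of the map that deletes them, is a familiar way to bound dimensions from below; see e.g.\ \cite{FengWu,MS,NT}. Section \ref{sectionsubsums} adapts the standard strategy of avoiding one hyperplane at each scale, as in \cite{KW,KTV,BFKRW}. The separating word $\tau$ and the triangular matrix of Section \ref{sectionpadding} come from \cite[Section 4 and Proposition 3.3]{DFSU}, and the fact that rearranging a word preserves its linear part is exploited in \cite{FJS}. What we add is the observation that the deleting map can be arranged to have a badly approximable point in every fiber.

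\section{Main results}

The definitions in this section are those of \cite{DS,DFSU}.

\begin{definition}
Let $D=\{1,\ldots,d\}$. For each $i\in D$ let $(\phi_{i,a})_{a\in A_i}$ be a finite family of contracting similarities mapping $[0,1]$ into itself, and let $E\subset\prod_{i\in D}A_i$ be nonempty. A \emph{letter} $\ba=(a_1,\ldots,a_d)\in E$ acts on $[0,1]^d$ by
\[
\phi_\ba(x_1,\ldots,x_d)=\big(\phi_{1,a_1}(x_1),\ldots,\phi_{d,a_d}(x_d)\big).
\]
For a word $u=u_1\cdots u_n\in E^n$ we put $\phi_u=\phi_{u_1}\circ\cdots\circ\phi_{u_n}$. We write $\phi_u'$ for its linear part (a diagonal matrix), $\phi_{u,i}$ for its action on coordinate $i$, and
\[
r_i(u)=|\phi_{u,i}'|.
\]
The \emph{coding map} $\pi:E^\N\to[0,1]^d$ is given by $\pi(\omega)=\lim_n\phi_{\omega|n}(\zero)$, where $\omega|n$ consists of the first $n$ letters of $\omega$. Its image $\Lambda=\pi(E^\N)$ is a \emph{self-affine sponge}. The sponge is \emph{Bara\'nski} if for each $i$ the intervals $\phi_{i,a}((0,1))$, $a\in A_i$, are pairwise disjoint.
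\end{definition}

\begin{definition}
Write $i\prec j$ if $r_i(\ba)\geq r_j(\ba)$ for every $\ba\in E$. The sponge has \emph{distinguishable coordinates} if $i\prec j\prec i$ only when $i=j$. It is \emph{irreducible} if for each $i\in D$ there are letters $\ba,\bb\in E$ with
\begin{equation}\label{irreducible}
i\in\{j\in D:a_j\neq b_j\}\subset\{j\in D:i\prec j\}.
\end{equation}
\end{definition}

The \emph{dynamical dimension} $\DynD(\Lambda)$ is the supremum of $\HD(\pi_*\mu)$ over all shift-invariant probability measures $\mu$ on $E^\N$. Here the Hausdorff dimension of a measure is the infimum of the Hausdorff dimensions of its sets of full measure, so trivially $\DynD(\Lambda)\leq\HD(\Lambda)$. Our main result therefore contains \cite[Theorem 1.5]{DFSU}:

\begin{theorem}\label{maintheorem}
If $\Lambda\subset[0,1]^d$ is an irreducible Bara\'nski sponge with distinguishable coordinates, then
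\[
\HD(\Lambda\cap\BA_d)=\HD(\Lambda)\geq\DynD(\Lambda).
\]
\end{theorem}

In \cite{DFSU}, the equality was obtained for carpets and for Sierpi\'nski sponges, where $\HD(\Lambda)=\DynD(\Lambda)$ by \cite{Baranski,KP}. Those two results are not needed here.

Here is the idea of the proof. Take any $\omega\in E^\N$, and before every block of $N$ letters insert a fixed word containing the $d$ pairs $\ba\bb$ provided by \eqref{irreducible}. Since diagonal matrices commute, changing an inserted $\ba\bb$ to $\bb\ba$ simply translates the coded point, by a vector which does not depend on the other such changes. Irreducibility says that at every scale these vectors point in $d$ independent directions. So we can step away from one hyperplane at each scale, which is all it takes to reach a badly approximable point. When $N$ is large the inserted words account for a small share of the contraction, so deleting them costs little dimension.

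The argument also proves the ``local'' theorem \cite[Theorem 1.8]{DFSU}, in which the hypotheses are imposed on a measure.

\begin{definition}\label{definitiongood}
A set $I\subset D$ is \emph{good} if, whenever $\ba,\bb\in E$ differ in some coordinate of $I$, there is $j\in I$ for which $\phi_{\ba,j}((0,1))$ and $\phi_{\bb,j}((0,1))$ are disjoint. A probability measure $\bp$ on $E$ has \emph{Lyapunov exponents} $\chi_i=-\sum_{\ba\in E}\bp(\ba)\log r_i(\ba)$. It is \emph{good} if all the sets $\{i\in D:\chi_i\leq x\}$ are good. It is \emph{irreducible} if for each $i$ there are $\ba,\bb\in E$ satisfying \eqref{irreducible} with $\chi_i\leq\chi_j$ in place of $i\prec j$.
\end{definition}

\begin{theorem}\label{localtheorem}
Let $\Lambda\subset[0,1]^d$ be any self-affine sponge. If a probability measure $\bp$ on $E$ is good and irreducible and its Lyapunov exponents are distinct, then
\[
\HD(\Lambda\cap\BA_d)\geq\HD(\pi_*\bp^\N).
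\]
\end{theorem}

As in \cite{DFSU}, both theorems hold with any hyperplane absolute winning set in place of $\BA_d$; see Remark \ref{remarkHAW}. We neither use nor reprove the intermediate result \cite[Theorem 2.7]{DFSU} on subsponges of large lower Assouad dimension.

\medskip
{\bf Outline of the paper.} Section \ref{sectionsubsums} finds a badly approximable point among the subsums of a series of vectors. Section \ref{sectionpadding} describes the insertion and proves its two properties. The theorems are deduced in Section \ref{sectionproof}.

\begin{convention}
Norms are Euclidean and balls are closed. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on the sponge and on the data $w,N,X$ fixed in Section \ref{sectionpadding}, but on nothing else.
\end{convention}

\section{The simplex lemma and subsums of a series}\label{sectionsubsums}

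All the arithmetic we need is contained in the simplex lemma of Davenport and Schmidt (see e.g.\ \cite{KTV}), whose proof we recall. Let $\kappa=1/(7d)$.

\begin{lemma}\label{lemmasimplex}
In any ball of radius $3\rho$, the rational points $\bz/q$ with $q^{1+1/d}\leq\kappa/\rho$ lie in one affine hyperplane.
\end{lemma}
\begin{proof}
Otherwise $d+1$ of them, with denominators $q_0,\ldots,q_d$, span a nondegenerate simplex. Its volume is a positive integer multiple of $1/(d!\,q_0\cdots q_d)$, and so is at least $(\rho/d\kappa)^d=(7\rho)^d$. But the ball fits in a cube of side $6\rho$.
\end{proof}

\begin{proposition}\label{propositionsubsums}
Let $(\bt_\ell)_{\ell\in L}$ be a family of vectors in $\R^d$, and let $0<\beta\leq1$. Suppose that for every $0<\rho\leq1$ and every unit vector $\be$ there is $\ell\in L$ with
\begin{equation}\label{transverse}
\|\bt_\ell\|\leq\rho\quad\text{and}\quad|\bt_\ell\cdot\be|\geq\beta\rho.
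\end{equation}
Then for every $\bx_0\in\R^d$ there is $S\subset L$ such that $\bx_0+\sum_{\ell\in S}\bt_\ell$ converges absolutely to a point of $\BA_d$.
\end{proposition}
\begin{proof}
Let $\theta=\beta/20$ and $\rho_m=\theta^m$. We define points $\bx_m$ recursively, writing $B_m=B(\bx_m,3\rho_m)$. Given $\bx_m$, let $H_m$ be the hyperplane that Lemma \ref{lemmasimplex} provides for $B_m$. Choose $\ell_m$ satisfying \eqref{transverse} with $\rho=\rho_m$ and $\be$ normal to $H_m$. One of the two points $\bx_m$ and $\bx_m+\bt_{\ell_m}$ is at distance at least $\beta\rho_m/2=10\rho_{m+1}$ from $H_m$; call it $\bx_{m+1}$. Then $B_{m+1}\subset B_m\setminus H_m$, so $B_{m+1}$ contains no $\bz/q$ with $q^{1+1/d}\leq\kappa/\rho_m$.

The indices $\ell_m$ are distinct, since $\rho_{m+1}<\|\bt_{\ell_m}\|\leq\rho_m$. Hence $\bx=\lim_m\bx_m$ is a sum of the required form. Moreover $\|\bx-\bx_m\|\leq2\rho_m$, so $B(\bx,\rho_m)\subset B_m$ for all $m$. Given $\bz/q$, let $m$ be least with $q^{1+1/d}\leq\kappa/\rho_m$. Then $m\geq1$ and $\bz/q\notin B_{m+1}$, whence
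\[
\|\bx-\bz/q\|\geq\rho_{m+1}=\theta^2\rho_{m-1}\geq\theta^2\kappa\, q^{-1-1/d}.\qedhere
\]
\end{proof}

\begin{remark}\label{remarkHAW}
In the hyperplane absolute game \cite{BFKRW} with parameter $0<\theta<1/3$, Bob chooses a ball, of radius $s$ say. Alice removes a neighborhood of a hyperplane, of radius at most $\theta s$. Bob chooses a ball of radius at least $\theta s$ in what is left, and so on. A set $W$ is \emph{hyperplane absolute winning} if for every $\theta$, Alice can force the intersection of Bob's balls to meet $W$. If in the proof above we let $H_m$ be the hyperplane with which Alice answers $B_m$, then the balls $B_m$ are legal moves for Bob, and so $\bx\in W$. Thus Proposition \ref{propositionsubsums} holds for $W$. We use no other property of $\BA_d$.
\end{remark}

\section{Some results on padded sequences}\label{sectionpadding}

Throughout this section we suppose that for each $i\in D$ we are given letters $\ba^{(i)},\bb^{(i)}\in E$ such that
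\begin{equation}\label{pairs}
\begin{gathered}
D_i:=\{j\in D:a^{(i)}_j\neq b^{(i)}_j\}\subset\{i,\ldots,d\},\\
\phi_{\ba^{(i)},i}((0,1))\cap\phi_{\bb^{(i)},i}((0,1))=\emptyset.
\end{gathered}
\end{equation}
The four two-letter words in $\ba^{(i)},\bb^{(i)}$ map $[0,1]$, in coordinate $i$, to four intervals with disjoint interiors. At most two of these contain $0$ or $1$, so one of the words, say $\tau_i$, satisfies $\phi_{\tau_i,i}([0,1])\subset(0,1)$. Every $\phi_{\ba,i}$ maps $(0,1)$ into itself, so for $\tau=\tau_1\cdots\tau_d$ and some $\eta>0$ we have
\begin{equation}\label{tau}
\phi_\tau([0,1]^d)\subset[\eta,1-\eta]^d.
\end{equation}
The word that we will insert has length $4d$:
\[
w=\tau\,(\ba^{(1)}\bb^{(1)})\cdots(\ba^{(d)}\bb^{(d)}).
\]
Fix $N\in\N$ and a set $X\subset E^\N$, and let $M=N+4d$.

\begin{definition}
Cut $\omega\in E^\N$ into blocks $\omega^0,\omega^1,\ldots$ of length $N$, and let
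\[
\omega^*=w\,\omega^0\,w\,\omega^1\,w\,\omega^2\cdots.
\]
A \emph{padding} of $\omega$ is any sequence obtained from $\omega^*$ by reversing some of the parenthesized pairs in the inserted copies of $w$. For $k\geq0$, the number
\[
R_i(\omega,k):=r_i(\sigma|kM)=r_i(w)^k\,r_i(\omega|kN)
\]
is the same for all paddings $\sigma$ of $\omega$. We say that $i$ \emph{dominates} $j$ if $R_i(\omega,k)\gtrsim R_j(\omega,k)$ for all $\omega\in X$ and $k\geq0$.
\end{definition}

Note that $R_i(\omega,0)=1$, that $R_i(\omega,k+1)\asymp R_i(\omega,k)$, and that $R_i(\omega,k)\to0$ as $k\to\infty$.

\begin{proposition}\label{propositionfibers}
Suppose that each $i\in D$ dominates every $j\in D_i$. Then every $\omega\in X$ has a padding $\sigma$ with $\pi(\sigma)\in\BA_d$.
\end{proposition}
\begin{proof}
For any letters $\ba,\bb$, the maps $\phi_{\ba\bb}$ and $\phi_{\bb\ba}$ have the same linear part. So for any word $u$ and any $\xi\in E^\N$,
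\[
\pi(u\,\bb\ba\,\xi)-\pi(u\,\ba\bb\,\xi)=\phi_u'\big(\phi_{\bb\ba}(\zero)-\phi_{\ba\bb}(\zero)\big).
\]
The right-hand side depends neither on $\xi$ nor on the order of the letters of $u$. Hence reversing the $i$th pair in the copy of $w$ preceding $\omega^k$ translates the coded point by
\[
\bt_{i,k}=\phi'_{\omega^*|kM}\,\bv_i,
\]
whichever other pairs have been reversed; here $\bv_i$ is the translation caused by reversing the $i$th pair of the first copy. By the continuity of $\pi$, the points coded by paddings of $\omega$ are the points $\pi(\omega^*)+\sum_{(i,k)\in S}\bt_{i,k}$, where $S$ is an arbitrary set of indices. It remains to check \eqref{transverse} for the family $(\bt_{i,k})$.

The entries of $\bv_i$ outside $D_i$ vanish. Its $i$th entry does not, because by \eqref{pairs} the words $\ba^{(i)}\bb^{(i)}$ and $\bb^{(i)}\ba^{(i)}$ act differently on coordinate $i$. Since $i$ dominates every $j\in D_i$, it follows that
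\[
\|\bt_{i,k}\|\asymp|(\bt_{i,k})_i|\asymp R_i(\omega,k).
\]
Given $0<\rho\leq1$, let $k_i$ be least with $\|\bt_{i,k_i}\|\leq\rho$, so that $\|\bt_{i,k_i}\|\asymp\rho$. Let $T$ be the matrix whose $i$th row is $\bt_{i,k_i}/\rho$. It is triangular by \eqref{pairs}, its entries have modulus at most $1$, and its diagonal entries have modulus $\asymp1$. By Cramer's rule, $\|T^{-1}\|\lesssim1$. So every unit vector $\be$ satisfies $\|T\be\|\gtrsim1$, that is, $|\bt_{i,k_i}\cdot\be|\gtrsim\rho$ for some $i$. Thus Proposition \ref{propositionsubsums} applies.
\end{proof}

Next we estimate the effect of deleting the inserted words. Let $\lambda=\max_{i,\ba}r_i(\ba)<1$. Fix $\epsilon>0$, and suppose $N$ is so large that $r_i(w)\geq\lambda^{\epsilon N}$ for all $i$. As $r_i(\omega|kN)\leq\lambda^{kN}$, this gives
\begin{equation}\label{cheap}
R_i(\omega,k)\geq r_i(\omega|kN)^{1+\epsilon}.
\end{equation}

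\begin{proposition}\label{propositionholder}
Suppose that each $i\in D$ lies in a good set $I$ all of whose members dominate $i$. If $\sigma,\bar\sigma$ are paddings of $\omega,\bar\omega\in X$, then
\[
\|\pi(\omega)-\pi(\bar\omega)\|^{1+\epsilon}\lesssim\|\pi(\sigma)-\pi(\bar\sigma)\|.
\]
\end{proposition}
For Bara\'nski sponges the hypothesis is automatic, with $I=\{i\}$.
\begin{proof}
Fix $i$ with $\pi(\omega)_i\neq\pi(\bar\omega)_i$, and let $I$ be its good set. Let $k\geq0$ be the largest integer such that $\sigma|kM$ and $\bar\sigma|kM$ agree, letter by letter, in the coordinates of $I$. Then $\omega|kN$ and $\bar\omega|kN$ agree in coordinate $i$, so
\[
|\pi(\omega)_i-\pi(\bar\omega)_i|\leq r_i(\omega|kN).
\]
Let $u=\sigma|(k+1)M$ and $\bar u=\bar\sigma|(k+1)M$. Applying Definition \ref{definitiongood} at the first place where these words differ in a coordinate of $I$, we find $j\in I$ such that $\phi_{u,j}((0,1))$ and $\phi_{\bar u,j}((0,1))$ are disjoint. Both words are followed by $\tau$. So by \eqref{tau}, $\pi(\bar\sigma)_j$ lies in the second interval, while $\pi(\sigma)_j$ lies in the first, at distance at least $\eta\,r_j(u)$ from its endpoints. Since $j$ dominates $i$, \eqref{cheap} now gives
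\[
\|\pi(\sigma)-\pi(\bar\sigma)\|\geq\eta\,R_j(\omega,k+1)\gtrsim R_i(\omega,k)\geq|\pi(\omega)_i-\pi(\bar\omega)_i|^{1+\epsilon}.\qedhere
\]
\end{proof}

\begin{corollary}\label{corollarydimension}
Under the hypotheses of Propositions \ref{propositionfibers} and \ref{propositionholder},
\[
\HD(\pi(X))\leq(1+\epsilon)\HD(\Lambda\cap\BA_d).
\]
\end{corollary}
\begin{proof}
Let $Z\subset\Lambda\cap\BA_d$ be the set of badly approximable points $\pi(\sigma)$ with $\sigma$ a padding of some $\omega\in X$. By Proposition \ref{propositionholder}, the map $\pi(\sigma)\mapsto\pi(\omega)$ is well defined on $Z$ and H\"older with exponent $1/(1+\epsilon)$. By Proposition \ref{propositionfibers}, its image is all of $\pi(X)$. Finally, a H\"older map with exponent $\alpha$ multiplies Hausdorff dimension by at most $1/\alpha$ \cite[Proposition 3.3]{Falconer}.
\end{proof}

\section{Proof of the main theorems}\label{sectionproof}

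\begin{proof}[Proof of Theorem \ref{maintheorem}]
Since the coordinates are distinguishable, $\prec$ is a partial order, and we may number them so that $i\prec j$ implies $i\leq j$. The letters provided by \eqref{irreducible} then satisfy \eqref{pairs}, as $\Lambda$ is Bara\'nski. Let $X=E^\N$. If $j\in D_i$ then $i\prec j$, so $i$ dominates $j$ whatever the value of $N$. Also, each singleton $\{i\}$ is good. Thus Corollary \ref{corollarydimension} gives $\HD(\Lambda)\leq(1+\epsilon)\HD(\Lambda\cap\BA_d)$ for every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localtheorem}]
Number the coordinates so that $\chi_1<\cdots<\chi_d$. Then each set $\{1,\ldots,i\}$ is good. The two letters provided by irreducibility differ in coordinate $i$ and in no earlier coordinate, so they satisfy \eqref{pairs}.

Choose $\gamma>0$ smaller than all the gaps $\chi_{i+1}-\chi_i$. For $C\in\N$ let
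\[
X_C=\big\{\omega\in E^\N:r_j(\omega|n)\leq Ce^{-\gamma n}\,r_i(\omega|n)\text{ for all }i<j\text{ and }n\geq0\big\}.
\]
By the strong law of large numbers, the union of these compact sets has full $\bp^\N$-measure. Hence $\HD(\pi_*\bp^\N)\leq\sup_C\HD(\pi(X_C))$. Now let $X=X_C$. If $N$ is large, then for $i<j$ and $\omega\in X$ we have
\[
\frac{R_j(\omega,k)}{R_i(\omega,k)}\leq C\left(e^{-\gamma N}\,\frac{r_j(w)}{r_i(w)}\right)^k\leq C.
\]
So $i$ dominates $j$ whenever $i\leq j$, and Corollary \ref{corollarydimension} applies with the good sets $I=\{1,\ldots,i\}$. Letting $\epsilon\to0$ gives $\HD(\pi(X_C))\leq\HD(\Lambda\cap\BA_d)$ for every $C$.
\end{proof}

\section{Open questions}

Theorem \ref{maintheorem} answers the first part of \cite[Question 5.1]{DFSU}. Since the proof bypasses the lower Assouad dimension, it does not decide the second part:

\begin{question}
Must a sponge as in Theorem \ref{maintheorem} contain hyperplane diffuse subsets whose lower Assouad dimensions approach $\HD(\Lambda)$?
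\end{question}

Linearity is what makes the reversal of a pair an exact translation. For non-linear systems in the plane, full dimension is proved in \cite{AFK} by way of a variational principle, which fails in higher dimensions.

\begin{question}
Does Theorem \ref{maintheorem} extend, for $d\geq3$, to sponges whose coordinate maps are $C^{1+\alpha}$ contractions?
\end{question}

\end{document}
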